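# The minimax observation time for recovering semipermeable barriers from Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar Brownian motion with semipermeable barriers is sampled every $t$ time units for a period $T$. Van Werde and Sanders showed that, for small fixed $t$, the barriers can be recovered with Hausdorff error $O((\log T/T)^{2/3})$. We determine the optimal observation time. For barriers of Hölder smoothness $\beta\ge2$, and uniformly in $0<t\le1$, the period needed for error $\varepsilon$ with confidence $1-\eta$ is of exact order
$$\Big(t\,\varepsilon^{-1-1/\beta}+\log\frac1\varepsilon\Big)\log\frac1{\varepsilon\eta}.$$
For large $t$ the same holds with $t$ replaced by $e^{\Theta(t)}$.

## 1. Setting and results

### 1.1 The model

We use the model of [13], a planar form of Lejay's snapping out Brownian motion [10]. A *configuration* consists of:

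- a compact simply connected planar domain $D$ with $C^\infty$ boundary $B_0$;
- disjoint $C^\infty$ simple closed curves $B_1,\dots,B_m$ in its interior;
- rates $\lambda_i^\pm>0$ for $1\le i\le m$.

Put $B=\bigcup_{i=0}^m B_i$, and call the components of $D\setminus B$ *cells*. The state space $E$ is the disjoint union of the closed cells. Each point of an inner barrier thus occurs twice in $E$, as $z$ and $z^*$.

Within a cell, $dX=dW+\nu(X)\,dL$, where $W$ is Brownian motion, $\nu$ is the inward normal and $L$ is the boundary local time. The process *switches* from $z$ to $z^*$ at rate $\lambda(z)\,dL$. Here $\lambda(z)\in\{\lambda_i^+,\lambda_i^-\}$ is determined by the side of $B_i$, and $\lambda=0$ on $B_0$. This process exists, is pathwise unique and is strong Markov on $E$ [13, Propositions 3.1 and 3.3].

We observe $X_0,X_t,\dots,X_{nt}$, with $n=\lfloor T/t\rfloor$, and estimate $B$ in the Hausdorff distance $d_H$.

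Let $\pi$ be the stationary law, $\pi_{\min}$ the minimum of its density, and $t_{\rm mix}$ the total variation mixing time at level $1/4$. Let $\lambda_{\max}$ be the largest rate, $\rho$ the reach of $B$, and $|D|$ the area of $D$.

For $\beta\ge2$ put $k=\lceil\beta\rceil-1$. A configuration is *$(\beta,\kappa)$-regular* if the unit-speed parametrisation $\psi$ of every barrier satisfies
$$|\psi^{(j)}|\le\kappa^{j-1}\quad(2\le j\le k),\qquad |\psi^{(k)}(s)-\psi^{(k)}(s')|\le\kappa^{\beta-1}|s-s'|^{\beta-k}.$$
For $\beta=2$ this says exactly that the curvature is at most $\kappa$. Set
$$R=\min\{1/\kappa,\ 1/\lambda_{\max},\ \rho\}.$$

In place of the reach, [13] uses the largest radius $\rho'$ up to which all discs centred in $D$ meet $B$ in connected sets. This changes $R$ by a factor of at most 4. Indeed, $\rho'\ge\rho$, because the distance from a given point has at most one local minimum on $B$ with value below $\rho$. Conversely, let $r=\min\{1/\kappa,\rho'\}$. Points $b,b'\in B$ with $|b-b'|<r/2$ are joined by an arc of length at most $\frac65|b-b'|$. So for all $b,b'\in B$, the distance from $b'$ to the tangent line at $b$ is at most $2|b-b'|^2/r$. This gives $\rho\ge r/4$.

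### 1.2 Previous results

The main theorem of Van Werde and Sanders [13, Theorem 2.3] is, to my knowledge, the best known result for this problem. It assumes curvature at most $\kappa$, a stationary start, $t\le cR^2$ and $\varepsilon\le c\kappa t$. It gives error $\varepsilon$ with probability $1-\eta$ once
$$T\ge C\,\frac{t_{\rm mix}}{\pi_{\min}}\sqrt{\frac{\kappa}{\varepsilon^3}}\ \log\Big(\frac{|D|}{\eta}\sqrt{\frac\kappa{\varepsilon^3}}\Big).\tag{1}$$
For $m=0$, letting first $t\to0$ and then $T\to\infty$, they also obtain error $\exp(-\sqrt{c_\eta T/|D|})$ [13, Theorem 2.7]. They leave open whether the exponent $2/3$ is optimal, whether more smoothness helps, what happens for large $t$, and whether the exponential rate holds for $m>0$.

Estimation of the domain of a reflected Brownian motion was studied in [4]. For independent data, the planar $C^2$ boundary rate is $(\log n/n)^{2/3}$ [1], and the exponent $\beta/(\beta+1)$ is classical in edge estimation [9]. Guillaume [8] recently gave upper and lower bounds for recovering the *homology* of a reflecting domain from a Brownian trajectory. In the plane these have the squared-logarithm order of cover times [5]. That work concerns impermeable boundaries and a different loss.

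### 1.3 New results

**Theorem 1.** For $\beta\ge2$ there are $c,C>0$, depending only on $\beta$, with the following property. Consider a $(\beta,\kappa)$-regular configuration, $\varepsilon>0$ and $\eta\in(0,1)$. Put
$$h=\Big(\frac{\varepsilon}{\kappa^{\beta-1}}\Big)^{1/\beta},\qquad \tau=\frac1{\pi_{\min}}\Big(\frac t{h\varepsilon}+\log\frac Rh+\frac{t_{\rm mix}}{R^2}\Big).$$
Suppose that $t\le cR^2$, $h\le cR$ and
$$T\ge C\,\tau\log\frac{|D|}{\eta h\varepsilon}.$$
Then an explicit estimator $\hat B$, which uses only $\beta,\kappa,\varepsilon,t$ and the data, satisfies $\mathbb P_x(d_H(\hat B,B)\le\varepsilon)\ge1-\eta$ for every $x\in E$.

Let $\mathcal C(\beta,K)$ be the class of $(\beta,K)$-regular configurations in which $\lambda_{\max}$, $1/\rho$, $1/\pi_{\min}$ and $t_{\rm mix}$ are at most $K$. Let $T^*(\varepsilon,\eta,t)$ be the infimum of those $T$ for which some estimator satisfies $\mathbb P_\pi(d_H(\hat B,B)\le\varepsilon)\ge1-\eta$ throughout this class.

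**Theorem 2.** Let $\beta\ge2$ and $K\ge K_0(\beta)$. There are $c,C,\varepsilon_0>0$, depending only on $\beta$ and $K$, such that for all $t>0$, $\varepsilon\le\varepsilon_0$ and $\eta\le1/2$,
$$c\Big(\frac{te^{ct}}{\varepsilon^{1+1/\beta}}+\log\frac1\varepsilon\Big)\log\frac1{\varepsilon\eta}\ \le\ T^*(\varepsilon,\eta,t)\ \le\ C\Big(\frac{te^{Ct}}{\varepsilon^{1+1/\beta}}+\log\frac1\varepsilon\Big)\log\frac1{\varepsilon\eta}.$$
For $t$ in a bounded range, the lower bound already holds among small perturbations of any one barrier of any given configuration, with everything else known. The constants then depend on that configuration and range.

These theorems improve on [13] as follows.

- **Theorem 1 contains (1).** For $\beta=2$ we have $h\varepsilon=\sqrt{\varepsilon^3/\kappa}$. Since $t_{\rm mix}\ge cR^2$ (Lemma 4), $\tau\le Ct_{\rm mix}/(\pi_{\min}h\varepsilon)$. In the leading term as $\varepsilon\to0$, the mixing time is replaced by the sampling interval $t$. Stationarity and the condition $\varepsilon\le c\kappa t$ are no longer needed.
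- **The minimax rate at every fixed $t$ is $(\log T/T)^{\beta/(\beta+1)}$.** This is faster than (1) for every $\beta>2$. For $\beta=2$ it proves the conjectured optimality, including the logarithm.
- **The exponential rate holds for every $m$.** Put $\varepsilon_T=\exp(-c\sqrt{\pi_{\min}T})$, with $c$ a small absolute constant. For any configuration, large $T$ and $t\le\varepsilon_T^{3/2}$, Theorem 1 gives error at most $\varepsilon_T$ with probability at least $1-\varepsilon_T$. By Theorem 2, the power $\sqrt T$ is optimal.

We do not identify the sharp constants in the exponents, and we do not treat the partial recovery problem of [13].

**Conventions.** Constants $c,C$ may change from line to line, and $\sigma$ is arclength measure. We use the following elementary consequences of $\rho\ge R$.

- Each point of $B$ is touched on both sides by open discs of radius $R$ that avoid $B$.
- An open disc of radius $r\le R$ meets $B$ in at most one arc, of length at most $Cr$.
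- On the boundary of a cell, $\nu$ is $C/R$-Lipschitz.
- Points of a cell at distance $r\le cR$ are joined within the cell by a path of length at most $Cr$.

## 2. Heat kernel estimates

Let $g_s(z)=(4\pi s)^{-1}e^{-|z|^2/4s}$.

**Lemma 3.** Under $\mathbb P_x$, $X_s$ has a Lebesgue density $q_s(x,\cdot)$. With an absolute constant $C$,
$$q_s(x,y)\le Cg_s(x-y)\quad(s\le R^2),\qquad q_s(x,y)\le CR^{-2}\quad(s\ge R^2).$$
The probability of a switch before time $s$ is at most $C\sqrt s/R$.

*Proof.* Let $\tilde X$ be ordinary reflected Brownian motion in the starting cell, with density $\tilde q_s$ and local time $\tilde L$. It agrees with $X$ until the first switch.

Extending functions by reflection in normal coordinates gives, on each cell, the Nash inequality
$$\|f\|_2^4\le C(\|\nabla f\|_2^2+R^{-2}\|f\|_2^2)\|f\|_1^2 .$$
By Davies' method [3, Theorem 3.25], this implies $\tilde q_s(x,y)\le Cg_s(x-y)$ for $s\le R^2$, with $C$ depending only on the Nash constant. We also use the standard formula [2]
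$$\mathbb E_x\int_0^sf(r,\tilde X_r)\,d\tilde L_r=\frac12\int_0^s\!\!\int f(r,z)\,\tilde q_r(x,z)\,\sigma(dz)\,dr,\tag{2}$$
where $z$ ranges over the boundary of the cell. Since $\int_Bg_r(z-y)\,\sigma(dz)\le Cr^{-1/2}$ for $r\le R^2$ and all $y$, the switching probability is at most $\lambda_{\max}\mathbb E_x\tilde L_s\le C\sqrt s/R$.

Let $q^{(j)}_s$ be the density of $X_s$ on the event of exactly $j$ switches. Then $q^{(0)}_s\le\tilde q_s$. Conditioning on the first switch gives
$$q_s^{(j+1)}(x,y)\le\frac12\int_0^s\!\!\int\lambda(z)\,\tilde q_r(x,z)\,q^{(j)}_{s-r}(z^*,y)\,\sigma(dz)\,dr .$$
We have $g_r(x-z)g_{s-r}(z-y)=g_s(x-y)\,g_{r(s-r)/s}(z-z_0)$, with $z_0$ independent of $z$. Also $\int_0^s(r(s-r)/s)^{-1/2}dr\le4\sqrt s$. By induction,
$$q_s^{(j)}(x,y)\le C(C\sqrt s/R)^jg_s(x-y).$$
Summing over $j$ proves the Gaussian bound for $s\le cR^2$. The Markov property gives the remaining ranges of $s$. ∎

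The adjacency graph of the cells is a tree. So there is a probability density $w$, constant on each cell, such that $\Lambda=w\lambda$ has the same value on both sides of each inner barrier. Write $[f]$ for the jump of $f$ across a barrier. For $f,g$ in $H^1$ of each cell, define
$$\mathcal E(f,g)=\frac12\int\nabla f\cdot\nabla g\;w\,dx+\frac12\int_B\Lambda[f][g]\,d\sigma .$$

**Lemma 4.** We have $\pi=w\,dx$. The transition density $p_s$ with respect to $\pi$ is the heat kernel of $\mathcal E$ on $L^2(\pi)$, with eigenfunction expansion
$$p_s(x,y)=\sum_je^{-\gamma_js}\varphi_j(x)\varphi_j(y).\tag{3}$$
It is smooth on $(0,\infty)\times E\times E$ and positive for $y\notin B$. The function $u=p_s(x,\cdot)$ satisfies
$$\partial_su=\tfrac12\Delta u,\qquad\partial_\nu u(z)=\lambda(z)\,(u(z)-u(z^*)).\tag{4}$$
Moreover $w\le CR^{-2}$, $t_{\rm mix}\ge cR^2$, and $p_s\ge1/4$ for $s\ge3t_{\rm mix}$.

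*Proof.* The form is closed and has compact resolvent. By Green's formula, its generator is $\frac12\Delta$ with the boundary condition in (4). Elliptic regularity for the Neumann problem, applied repeatedly in each cell, shows that the kernel (3) is smooth.

Let $u$ solve (4) with smooth initial value $f$ supported away from $B$. By Itô's formula, $r\mapsto u(s-r,X_r)$ is a martingale: its local time term, including the compensator of the switches, vanishes by (4). Hence $u(s,x)=\mathbb E_xf(X_s)$, which identifies the kernel. Only constants have zero energy, so $p_s\to1$ as $s\to\infty$, and $\pi=w\,dx$.

Suppose $p_s(x,y)=0$ with $y\notin B$. The strong maximum principle makes it vanish at all earlier times, and analyticity in $s$ then makes it vanish at all times. This contradicts $p_s\to1$.

Lemma 3 gives $w\le CR^{-2}$. At time $s=cR^2$, the process lies with probability at least $3/4$ in a disc of radius $C\sqrt s$. This disc has $\pi$-mass below $1/4$, so $t_{\rm mix}\ge cR^2$. Finally, for $s\ge3t_{\rm mix}$,
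$$p_s(x,y)=\int p_{s/2}(x,\cdot)\,p_{s/2}(y,\cdot)\,d\pi\ge\Big(\int p_{s/2}(x,\cdot)\wedge p_{s/2}(y,\cdot)\,d\pi\Big)^2\ge\frac14.\qquad∎$$

On $\mathcal C(\beta,K)$ we take $\kappa=K$, so that $R=1/K$, $|D|\le K$ and $c\le w\le C$. For any fixed $s_1$, Lemma 3 and the Markov property give, for $s\le s_1$,
$$p_s(x,y)\le Cg_s(x-y),\qquad\int(sp_s(x,y))^{a}\,\pi(dy)\le Cs\quad(\tfrac19\le a\le1).\tag{5}$$

The next lemma bounds derivatives of the kernel by a power of the kernel itself. It adapts Glaeser's inequality for nonnegative functions [6].

**Lemma 5.** On $\mathcal C(\beta,K)$, for $s\le s_1$ and with $C=C(K,s_1)$,
$$p_s+s^{1/2}|\nabla_yp_s|+s|\partial_sp_s|\le Cs^{-1}(sp_s)^{1/3}.\tag{6}$$

*Proof.* Put $u=p_s(x,\cdot)$. By (3), (5) and Cauchy–Schwarz,
$$\|\partial_s^ju\|_\infty\le Cs^{-1-j},\qquad\|\partial_s^ju\|_2\le Cs^{-1/2-j}\qquad(j=0,1,2).$$
In particular $su\le C$, which handles the first term of (6).

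For $r\le s/2$, Taylor's formula gives $0\le p_{s\pm r}\le u\pm r\partial_su+Cr^2s^{-3}$. Taking $r=cs(su)^{1/2}$ yields $|\partial_su|\le Cs^{-2}(su)^{1/2}$, which handles the third term.

For the gradient, we use the Neumann estimate on a bounded $C^{1,1}$ domain $\Omega$ [7, §2.3.3]:
$$\|u\|_{W^{2,4}(\Omega)}\le C\big(\|\Delta u\|_{L^4(\Omega)}+\|\partial_\nu u\|_{W^{3/4,4}(\partial\Omega)}+\|u\|_{W^{1,4}(\Omega)}\big).$$
Its constant depends only on the number, size and $C^{1,1}$ norms of the boundary charts, and hence here only on $K$. By (4) and the trace theorem, the boundary term is at most $C\|u\|_{W^{1,4}(E)}$. Sum over the cells and absorb the $W^{1,4}$ norm by interpolation. This gives
$$\|u\|_{W^{2,4}(E)}\le C(\|\partial_su\|_4+\|u\|_4)\le Cs^{-7/4}.$$
By Morrey's inequality, $\nabla u$ is $\frac12$-Hölder on each cell, with constant $H=Cs^{-7/4}$.

Fix $z\notin B$ and $r\le cR$. Put $G=\nabla u(z)$ and $Q=u(z)/r+Hr^{1/2}$. If $|\xi|\le2$ and the segment $[z,z+r\xi]$ lies in the closed cell, then $u(z+r\xi)\ge0$ implies $-G\cdot\xi\le CQ$. When $\operatorname{dist}(z,B)\ge r$, this gives $|G|\le CQ$.

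Otherwise, let $b$ be the nearest boundary point, with inward normal $\nu$ and unit tangent $e$. The choices $\xi=\nu\pm e$ are allowed, so $|G\cdot e|-G\cdot\nu\le CQ$. Since $u\ge0$, (4) gives $\partial_\nu u(b)\le\lambda_{\max}u(b)$. Therefore
$$G\cdot\nu\le\lambda_{\max}u(b)+Hr^{1/2}\le CQ+\lambda_{\max}r|G|\le CQ+|G|/4 .$$
As $|G|\le(|G\cdot e|-G\cdot\nu)+2(G\cdot\nu)_+$, we again get $|G|\le CQ$.

The choice $r=c\sqrt s\,(su(z))^{2/3}$ now gives $|G|\le Cs^{-3/2}(su(z))^{1/3}$. ∎

## 3. Upper bounds

As in [13], we look for a discontinuity of the transition kernel between thin regions. We bend those regions along polynomials, as in classical edge estimation [9], and count their visits by a Green function estimate.

### 3.1 Telling the two sides apart

For $F:\mathbb R^2\times\mathbb R^2\to\{0,1\}$, put $\bar F(x)=\mathbb E_xF(X_0,X_t)$. A *detector* is a family $\mathcal F$ of such functions, together with a threshold $\mathfrak s$, a margin $\delta\in(0,1)$ and radii $r_1,r_2$, satisfying the following.

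**(D1)** If $x,x'$ lie in the same cell and $|x-x'|\le r_1$, then $|\bar F(x)-\bar F(x')|\le\mathfrak s-\delta$ for all $F\in\mathcal F$.

**(D2)** For each point $b$ of an inner barrier, there are $F\in\mathcal F$ and an ordering of the two sides with this property. If $x$ is on the first side and $x'$ on the second, both within $r_1$ of $b$ and within $r_2$ of $B$, then $\bar F(x)-\bar F(x')\ge\mathfrak s+\delta$.

Let $|\mathcal F|$ count the members that are not identically zero on $D\times D$. Let $c_0$ be a sufficiently small absolute constant, and let $\mathcal V$ be a fixed finite $c_0$-net of the unit circle.

**Lemma 6.**

(a) If $t\le c_0R^2$, the functions $F_e(x,y)=\mathbf 1\{(y-x)\cdot e>0\}$, $e\in\mathcal V$, form a detector with $\mathfrak s=3/4$, $\delta=1/10$, $r_1=c_0R$ and $r_2=c_0\sqrt t$.

(b) If $t\ge c_0/K^2$, there is one detector valid on all of $\mathcal C(\beta,K)$, with $\delta,r_1,r_2\ge e^{-Ct}$ and $|\mathcal F|\le e^{Ct}$, where $C=C(K)$.

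*Proof.* (a) By Lemma 3, a switch before time $t$ has probability at most $C\sqrt{c_0}$.

For (D1), fix $x_0$ in a cell. Extend $\nu$ from the boundary of that cell to a $C/R$-Lipschitz field on the plane. Suppose first that $\nu(x_0)\cdot e\ge0$. For a starting point $x$ in the cell with $|x-x_0|\le c_0R$,
$$(\tilde X_t-x)\cdot e\ \ge\ W_t\cdot e-\frac CR\int_0^t|\tilde X_s-x_0|\,d\tilde L_s .$$
By (2), the subtracted term has mean at most $CR^{-1}(\sqrt t+c_0R)\sqrt t\le C\sqrt{c_0t}$. For small $c_0$, it follows that $\bar F_e(x)\ge0.45$ for all such $x$. If $\nu(x_0)\cdot e\le0$, then likewise $\bar F_e(x)\le0.55$ for all such $x$. In both cases the oscillation of $\bar F_e$ is at most $0.55$.

For (D2), take $e\in\mathcal V$ within $c_0$ of a normal at $b$, and let $x$ be on the side into which $e$ points. Choose an absolute $C_0$ with $\mathbb P_x(|X_t-x|>C_0\sqrt t)\le0.02$. In the disc of radius $C_0\sqrt t$ about $x$, the barrier is a graph over $e^\perp$ with slope at most $C\sqrt{c_0}$. It passes within $c_0\sqrt t$ of $x$. So the points $y$ of this disc that lie on the side of $x$ and satisfy $(y-x)\cdot e\le0$ have area at most $C\sqrt{c_0}\,t$. Since $q_t\le C/t$, we get $\bar F_e(x)\ge0.95$ for small $c_0$. Symmetrically, $\bar F_e(x')\le0.05$.

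(b) By (3), the function
$$\Psi(s)=\|p_s(b,\cdot)-p_s(b^*,\cdot)\|_{L^2(\pi)}^2=\sum_je^{-2\gamma_js}(\varphi_j(b)-\varphi_j(b^*))^2$$
is log-convex. At $s_0=c_0R^2$ the switching probability is at most $1/4$, so $\Psi(s_0)\ge1$. Also $\Psi(s_0/2)\le C$ by (5). Log-convexity gives $\Psi(t)\ge e^{-Ct}$ for $t\ge s_0$. Thus $|p_t(b,y)-p_t(b^*,y)|\ge e^{-Ct}$ at some $y\in E$.

By (6) and the semigroup property, $p_t$ is $C$-Lipschitz on each cell in each variable, uniformly for $t\ge s_0$. Take a square grid of mesh $e^{-C't}$, with $C'$ large. Then some grid square $Q$ near $y$ lies in the cell of $y$, and on it the difference keeps its sign and at least half its size.

Let $\mathcal F$ consist of the functions $\mathbf 1\{y\in Q\}$, over all grid squares $Q$. We have shown that $|\bar F(b)-\bar F(b^*)|\ge4\delta$ for some $F\in\mathcal F$, where $\delta=e^{-C''t}$. Each $\bar F$ is $C$-Lipschitz on each cell. So (D1) and (D2) hold with $\mathfrak s=2\delta$ and $r_1=r_2=\delta/(2C)$. ∎

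### 3.2 The estimator

Until the proof of Theorem 1 is complete, constants depend only on $\beta$. We take $h$ and $\tau$ as in that theorem, with $h\le cR$. Note that $\varepsilon/h=(\kappa h)^{\beta-1}\le c$.

For $e\in\mathcal V$, use coordinates $u=x\cdot e^\perp$ and $v=x\cdot e$. A *template* consists of a direction $e\in\mathcal V$, a number $u_0\in\varepsilon\mathbb Z$, and a polynomial
$$P(u)=\sum_{j=0}^ka_j\Big(\frac{u-u_0}h\Big)^j,\qquad a_j\in\varepsilon\mathbb Z,$$
with $|P'|\le1$ on $I=[u_0,u_0+(2k+1)h]$. Its *anchor* is the point $(u_0,P(u_0))$.

For $0\le l\le k$, let $I_l=[u_0+2lh,\,u_0+(2l+1)h]$. With a constant $A=A(\beta)$ fixed below, define a *tube* and its two *strips* by
$$U_l=\{u\in I_l,\ |v-P(u)|\le2A\varepsilon\},\qquad S_l^\pm=\{u\in I_l,\ A\varepsilon\le\pm(v-P(u))\le2A\varepsilon\}.$$

A *visit* to a strip $S$ is an index $i<n$ with $X_{it}\in S$. Let $\hat F(S)$ be the average of $F(X_{it},X_{(i+1)t})$ over the visits. A tube *passes* if either of the following holds:

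- exactly one of its strips is visited;
- both are visited, and $|\hat F(S^+)-\hat F(S^-)|>\mathfrak s$ for some $F\in\mathcal F$.

**The estimator $\hat B$ is the set of anchors of those templates whose $k+1$ tubes all pass.**

**Lemma 7.** Let $S\subset D$ be a strip and let $T\ge C\tau$. From any initial state, $S$ has at least $cT/\tau$ visits with probability at least $1-e^{-cT/\tau}$.

*Proof.* Integrating the bounds of Lemma 3, first in $v$ and then in $u$, gives
$$\mathbb P_x(X_s\in S)\le C\min\{\varepsilon/\sqrt s,\ h\varepsilon/s\}+Ch\varepsilon/R^2 .$$
Let $\ell=\lceil3t_{\rm mix}/t\rceil$, and let $N$ count the indices $0\le i<\ell$ with $X_{it}\in S$. Comparing the sum with an integral,
$$\sup_x\mathbb E_xN\le1+\frac{Ch\varepsilon}t\Big(\log\frac Rh+\frac{t_{\rm mix}}{R^2}\Big).$$
The Markov property at the first such index gives $\ell\pi(S)=\mathbb E_\pi N\le\mathbb P_\pi(N\ge1)\sup_x\mathbb E_xN$. Since $\pi(S)\ge A\pi_{\min}h\varepsilon$, we obtain $\mathbb P_\pi(N\ge1)\ge c\ell t/\tau$. In particular $\ell t\le C\tau$.

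By Lemma 4, the law after $\ell$ steps dominates $\pi/4$. So each block of $2\ell$ steps contains a visit with probability at least $c\ell t/\tau$, conditionally on the past. There are at least $T/(8\ell t)$ blocks. Chernoff's bound completes the proof. ∎

**Proposition 8.** Suppose the detector has $r_1\ge Ch$ and $r_2\ge C\varepsilon$, and that
$$T\ge C\tau\delta^{-2}\log\frac{|\mathcal F|\,|D|}{\delta\eta h\varepsilon}.$$
Then, from any initial state, $d_H(\hat B,B)\le C\varepsilon$ with probability at least $1-\eta$.

*Proof.* **The good event.** A template with a strip inside $D$ has its anchor within $Ch$ of $D$. That neighbourhood has area at most $C|D|$. Also $|a_j|\le Ch$ for $j\ge1$. So the number of strips inside $D$ is at most
$$C|D|\varepsilon^{-2}(h/\varepsilon)^k\le C\big(|D|/(h\varepsilon)\big)^{k+2}.$$

Fix such a strip and $F\in\mathcal F$. Along the successive visits of the infinite trajectory, the variables $F(X_{it},X_{(i+1)t})-\bar F(X_{it})$ are bounded martingale differences. By the Azuma–Hoeffding inequality, the average of the first $N'$ of them has modulus below $\delta/2$ for every $N'\ge N$, except with probability $C\delta^{-2}e^{-c\delta^2N}$.

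Take $N=cT/\tau$, and apply Lemma 7 and a union bound. With probability at least $1-\eta$, every strip $S\subset D$ is visited, and every $\hat F(S)$ differs by less than $\delta/2$ from a convex combination of values of $\bar F$ on $S$. We work on this event.

**Taylor approximation.** Suppose an arc of $B$ is a graph $v=f(u)$ over $I$, with $|f'|\le3$. Rescaling to $\kappa=1$ and applying the inverse function theorem shows that $f^{(k)}$ is $(\beta-k)$-Hölder with constant $C\kappa^{\beta-1}$. Its Taylor polynomial $Q$ of degree $k$ at $u_0$ therefore satisfies
$$|f-Q|\le C\varepsilon,\qquad|f'-Q'|\le C\varepsilon/h\qquad\text{on }I.\tag{7}$$

**Every $b\in B$ is near $\hat B$.** Choose $e\in\mathcal V$ within $c_0$ of a normal at $b$, and $u_0\in\varepsilon\mathbb Z$ within $\varepsilon$ of $u(b)$. Near $b$, the barrier is a graph over $I$ with $|f'|\le1/4$. Round the coefficients of $Q$ to $\varepsilon\mathbb Z$. By (7), this gives a template with $|f-P|<A\varepsilon$ on $I$, for a suitable $A=A(\beta)$. This fixes $A$.

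The two strips of each tube then lie on opposite sides of the barrier, within $Ch$ of $b$ and within $3A\varepsilon$ of $B$. If $b\in B_0$, exactly one of them is visited. Otherwise the tube passes by (D2). So the anchor belongs to $\hat B$, and it is within $C\varepsilon$ of $b$.

**Every point of $\hat B$ is near $B$.** A tube that misses $B$ lies either outside $D$ or in a single cell. It fails in the first case because neither strip is visited, and in the second by (D1).

So a template whose tubes all pass has points $b_l\in U_l\cap B$ for $0\le l\le k$. These lie on one arc of length $O(h)$, along which the tangent turns by $O(\kappa h)$. The chord $b_0b_1$ has slope at most $1+4A\varepsilon/h\le2$ in modulus. Hence the arc extends to a graph $v=f(u)$ over $I$ with $|f'|\le3$.

By (7), the polynomial $P-Q$, of degree at most $k$, is $O(\varepsilon)$ at $k+1$ points of $I$ that are at least $h$ apart. Lagrange interpolation gives $|P-Q|\le C\varepsilon$ on $I$. Thus $|P(u_0)-f(u_0)|\le C\varepsilon$. ∎

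**Proof of Theorem 1.** If $t<h\varepsilon$, discard samples so that the new spacing lies in $[h\varepsilon,2h\varepsilon]$. This changes $\tau$ by a bounded factor and preserves $t\le c_0R^2$.

We may thus assume $t\ge h\varepsilon$, so that $\varepsilon/\sqrt t\le\sqrt{\varepsilon/h}\le\sqrt c$. For small $c$, the detector of Lemma 6(a) satisfies the hypotheses of Proposition 8. This gives error $C\varepsilon$. Finally, run the whole construction with $\varepsilon/C$ in place of $\varepsilon$. ∎

**Proof of the upper bound in Theorem 2.** For $t\le c_0/K^2$, use the preceding proof. For larger $t$, use the detector of Lemma 6(b), and apply Proposition 8 with $\varepsilon e^{-C_1t}$ in place of $\varepsilon$. If $C_1$ is large, the conditions on $h,r_1,r_2$ hold and the error is at most $\varepsilon$. The required time is at most $e^{Ct}\varepsilon^{-1-1/\beta}\log\frac1{\varepsilon\eta}$. ∎

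## 4. The effect of a small bump on the transition kernel

Fix any configuration, one of its barriers $\Gamma$ (inner or outer), and $s_1\ge2$. Constants may now depend on these choices and on $\beta$, and $\varepsilon$ is sufficiently small. Put
$$h=\varepsilon^{1/\beta},\qquad\omega=\sqrt{h\varepsilon},\qquad M=\lfloor h^{-c_1}\rfloor .$$
The constant $c_1\in(0,1/7]$ is chosen in §5.2. The constants in the estimates of this section do not depend on it. Note that $\varepsilon\le h^2$.

Use normal coordinates $(\xi,r)$ around $\Gamma$, where $\xi$ is arclength and $r$ is signed distance. Take $M$ equally spaced points $z_j=(\xi_j,0)$ on $\Gamma$. Fix $\phi\in C_c^\infty(-1,1)$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]$. Set $\phi_j(\xi)=\varepsilon\phi((\xi-\xi_j)/h)$.

For $\theta\in[0,1]^M$, replace $\Gamma$ by the curve $r=\sum_j\theta_j\phi_j(\xi)$, keeping all rates. The $j$th bump stays in
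$$G_j=\{|\xi-\xi_j|\le h,\ 0\le r\le\varepsilon\}.$$
Keep the original value of $w$ on each deformed cell, and call the resulting measure $\mu$. The stationary law is $\mu/Z_\theta$, where $Z_\theta\to1$ uniformly as $\varepsilon\to0$. From now on, $p_s^\theta$ denotes the symmetric transition density with respect to $\mu$. Outside $G_j$, the measure $\mu$ does not depend on $\theta_j$.

All these configurations lie in one class $\mathcal C(\beta,K_0)$, for the following reasons.

- The curves are bounded in $C^\beta$ and are $C^1$-close to $\Gamma$. This controls their regularity and reach.
- The stationary densities are bounded below, since $Z_\theta\to1$.
- Each configuration is the image of the original under a diffeomorphism with derivative close to the identity. Comparing Dirichlet forms bounds the spectral gap below. Together with Lemma 3, this bounds $t_{\rm mix}$.

In particular, (5) and (6) hold uniformly in $\theta$. For $\theta\in\{0,1\}^M$, let $\theta^j$ be $\theta$ with coordinate $j$ flipped.

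**Proposition 9.** For $h\varepsilon\le t\le s_1$ and $\alpha\in\{1,4/3\}$,
$$\iint_{x,y\notin G_j}\Big|p_t^{\theta}(x,y)^{1/\alpha}-p_t^{\theta^j}(x,y)^{1/\alpha}\Big|^\alpha\mu(dx)\,\mu(dy)\le C\,h\varepsilon\,h^{(\alpha-1)/2}.$$

*Proof.* **Step 1: moving the barrier.** We use Hadamard's method of varying the domain. Let coordinate $j$ take the value $a\in[0,1]$, and write $p^a$ and $\mathcal E$ for the corresponding kernel and form. For $a+\delta\in[0,1]$, the diffeomorphism
$$\Phi(\xi,r)=\big(\xi,\ r+\delta\phi_j(\xi)\phi(r/\omega)\big)$$
maps configuration $a$ to configuration $a+\delta$. It is the identity outside $V=\{|\xi-\xi_j|\le h,\ |r|\le\omega\}$.

The measure and form of configuration $a+\delta$ pull back to $J\mu$ and
$$\tilde{\mathcal E}(f,g)=\frac12\int\nabla f\cdot\mathsf A\nabla g\,d\mu+\frac12\int_B\Lambda(1+\zeta)[f][g]\,d\sigma .$$
Here $J=\det D\Phi$, $\mathsf A=J\,D\Phi^{-1}D\Phi^{-\top}$, and $1+\zeta$ is the ratio of the arclength elements.

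Let $\varkappa$ be the signed curvature of $\Gamma$. The arclength element on the bump is $((1-a\varkappa\phi_j)^2+a^2\phi_j'^2)^{1/2}d\xi$. Since $\varepsilon\le h^2$, we get $|\zeta|\le C|\delta|\varepsilon$ and $|\partial_\xi\zeta|\le C|\delta|\varepsilon/h$. Extend $\zeta$ to the plane as $\zeta(\xi)\phi(r/\omega)$. Then
$$|J-1|+|\mathsf A-\mathrm{Id}|+|\zeta|+|\nabla\zeta|\le C|\delta|\frac\varepsilon\omega\mathbf 1_V.\tag{8}$$

**Step 2: a Duhamel formula.** This step holds for every $t\le s_1$ and all states $x,y$ of configuration $a$. Put $u_s=p_s^a(x,\cdot)$ and $v_s=p_s^{a+\delta}(\Phi y,\Phi\,\cdot)$. With a dot denoting the time derivative,
$$\int\dot u_sf\,d\mu=-\mathcal E(u_s,f),\qquad\int\dot v_sfJ\,d\mu=-\tilde{\mathcal E}(v_s,f).\tag{9}$$
Differentiate $\int u_sv_{t-s}\,d\mu$ for $s<t/2$, and $\int u_sv_{t-s}J\,d\mu$ for $s>t/2$. Integrating in $s$ gives
$$\begin{aligned}u_t(y)-v_t(x)={}&\int_0^t(\tilde{\mathcal E}-\mathcal E)(u_s,v_{t-s})\,ds+\int(J-1)u_{t/2}v_{t/2}\,d\mu\\&+\int_0^{t/2}\!\!\int(J-1)u_s\dot v_{t-s}\,d\mu\,ds+\int_{t/2}^t\int(J-1)\dot u_sv_{t-s}\,d\mu\,ds .\end{aligned}$$

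Abbreviate $u=u_s$, $v=v_{t-s}$ and $\zeta_1=\zeta/(1+\zeta)$. Testing (9) with $\zeta v$ and with $\zeta_1u$ expresses the boundary part of $\tilde{\mathcal E}-\mathcal E$ in two ways:
$$\begin{aligned}\frac12\int_B\Lambda\zeta[u][v]\,d\sigma&=-\int\dot u\,\zeta v\,d\mu-\frac12\int\nabla u\cdot\nabla(\zeta v)\,d\mu\\&=-\int\dot v\,\zeta_1uJ\,d\mu-\frac12\int\nabla v\cdot\mathsf A\nabla(\zeta_1u)\,d\mu .\end{aligned}$$
Use the first for $s>t/2$ and the second for $s<t/2$. Every time derivative then falls on the factor whose time argument is at least $t/2$.

Define
$$\Pi_s=s\,u_s\cdot(t-s)\,v_{t-s},\qquad H_s^\delta(x,y)=\frac1{s(t-s)}\int_V\Pi_s^{1/3}\,d\mu .$$
By (6) and (8), each space-time integrand is at most $C|\delta|(\varepsilon/\omega)(s(t-s))^{-3/2}\Pi_s^{1/3}\mathbf 1_V$ in modulus. Therefore
$$|p_t^{a+\delta}(\Phi x,\Phi y)-p_t^a(x,y)|\le C|\delta|\frac\varepsilon\omega\Big(H^\delta_{t/2}+\int_0^t\frac{H_s^\delta\,ds}{\sqrt{s(t-s)}}\Big).\tag{10}$$

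**Step 3: differentiating in $a$.** By (5), $H_s^\delta\le C/t$. So (10), applied at each time $s$, shows that $v_s\to p_s^a(y,\cdot)$ pointwise as $\delta\to0$. By bounded convergence, $H_s^\delta\to H_s^0$.

Now let $x,y\notin G_j$ lie off the barriers. The segment from $x$ to $\Phi x$ has length at most $|\delta|\varepsilon\mathbf 1_V(x)$ and stays in one cell of configuration $a+\delta$. The same is true for $y$. By (6) and (10), the map $a\mapsto p_t^a(x,y)$ is Lipschitz. Using $\omega\le\sqrt t$, we obtain for almost every $a$
$$|\partial_ap_t^a|\le C\frac\varepsilon\omega\Big(H^0_{t/2}+\int_0^t\frac{H_s^0\,ds}{\sqrt{s(t-s)}}+\big(\mathbf 1_V(x)+\mathbf 1_V(y)\big)\frac{(tp_t^a)^{1/3}}t\Big).\tag{11}$$

**Step 4: integrating in $x$ and $y$.** Define a weighted norm by $\|f\|_*^\alpha=\iint|f|^\alpha(p_t^a)^{1-\alpha}\,d\mu\,d\mu$. At $\delta=0$, the Chapman–Kolmogorov equation gives $\int\Pi_s\,d\mu=s(t-s)p_t^a(x,y)$. By Hölder's inequality,
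$$\Big(\int_V\Pi_s^{1/3}d\mu\Big)^\alpha\le\big(s(t-s)\,p_t^a(x,y)\big)^{\alpha-1}\int_V\Pi_s^{1-2\alpha/3}d\mu .$$
Since $1-2\alpha/3\ge1/9$, we can integrate in $x$ and $y$ using (5). This gives $\|H_s^0\|_*^\alpha\le C\mu(V)$.

For the last term of (11), the $\alpha$th power of the norm is at most
$$C\int_V\int t^{-1}(tp_t^a)^{1-2\alpha/3}\,d\mu\,d\mu\le C\mu(V).$$
Since $\mu(V)\le Ch\omega$ and $\varepsilon/\omega\le h^{1/2}$, Minkowski's inequality yields
$$\|\partial_ap_t^a\,\mathbf 1_{\{x,y\notin G_j\}}\|_*^\alpha\le C(\varepsilon/\omega)^\alpha h\omega\le Ch\varepsilon\,h^{(\alpha-1)/2}.$$
Finally, $|\partial_a(p_t^a)^{1/\alpha}|^\alpha\le|\partial_ap_t^a|^\alpha(p_t^a)^{1-\alpha}$. Integrating over $a\in[0,1]$ proves the proposition. ∎

## 5. Lower bounds

For $\theta\in\{0,1\}^M$, let $\mathbb P_\theta$ be the law of the stationary process. Distinct $\theta$ give barrier sets at Hausdorff distance at least $\varepsilon$. An estimator with error $\varepsilon/3$ therefore identifies $\theta$. So we assume that some estimator satisfies
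$$\mathbb P_\theta(\hat\theta=\theta)\ge1-\eta\ge\tfrac12\qquad\text{for all }\theta\in\{0,1\}^M,\tag{12}$$
and bound $T$ from below.

### 5.1 A testing lemma

Let $(\mathcal G_i)_{i\ge0}$ be a filtration. For each $\theta$, suppose we have $\mathcal G_i$-measurable variables $\chi_{j,i}\in[0,1]$, for $j\le M$ and $i\ge1$. Put
$$Y_j(i)=\prod_{i'=1}^i(1-\chi_{j,i'}).$$
Informally, $Y_j(i)$ measures how far bump $j$ is still hidden after $i$ steps. For integers $n,\ell\ge1$, consider the following conditions, required for every $\theta$.

**(L1)** $\mathbb P_{\theta^j}(U)\ge\frac12\mathbb E_\theta[Y_j(n)\mathbf 1_U]$ for all $j$ and all $U\in\mathcal G_n$.

**(L2)** With $\mathbb P_\theta$-probability at least $0.9$, at each step $i\le n$ at most two indices $j$ have $\chi_{j,i}>1/2$.

**(L3)** For every $i\ge0$, almost surely, all but at most one $j$ satisfy
$$\mathbb E_\theta\Big[1\wedge\sum_{i'=i+2}^{i+\ell}\chi_{j,i'}\ \Big|\ \mathcal G_i\Big]\le\frac1{400}.$$

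**Lemma 10.** Let $\hat\theta$ be $\mathcal G_n$-measurable.

(a) Under (L1), (12) implies $\eta\ge\frac14\mathbb E_\theta Y_1(n)$.

(b) Under (L1)–(L3), if $M$ is large and $n\le\frac1{20}\ell\log M$, then (12) is impossible.

*Proof.* (a) With $U=\{\hat\theta=\theta\}$, we have $2\eta\ge\mathbb P_\theta(U^c)+\mathbb P_{\theta^1}(U)\ge\frac12\mathbb E_\theta Y_1(n)$.

(b) We use a coupon-collector argument in the spirit of Matthews [11]. Let $S_i=\sum_jY_j(i)$ and $N=\lfloor\frac12\log_{32}M\rfloor$. Define stopping times by $i_0=0$ and
$$i_{l+1}=n\wedge\inf\{i>i_l:S_i\le S_{i_l}/8\}.$$
On the event in (L2), $S_i\ge(S_{i-1}-2)/2\ge S_{i-1}/4$ whenever $i\le n$ and $S_{i-1}\ge4$. By induction, on this event $S_{i_l}\ge32^{-l}M\ge\sqrt M$ for all $l\le N$.

Call $l<N$ *bad* if $S_{i_l}\ge\sqrt M$ and $S_{i_l+1}-S_{i_l+\ell}\ge S_{i_l}/8$. We always have
$$S_{i+1}-S_{i+\ell}\le\sum_jY_j(i)\Big(1\wedge\sum_{i'=i+2}^{i+\ell}\chi_{j,i'}\Big).$$
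By (L3) and Markov's inequality, each $l$ is bad with probability at most $8(1/400+M^{-1/2})\le1/20$. So, with probability at least $0.8$, the event in (L2) occurs and at most $N/2$ indices are bad.

In that case, consider $l<N$ that is not bad and has $i_l<n$. Then $S_{i_l+\ell}>S_{i_l}/4-S_{i_l}/8$, so $i_{l+1}\ge n\wedge(i_l+\ell)$. Since $\ell N/2\ge n$, it follows that $i_N=n$. Hence $\mathbb P_\theta(S_n\ge\sqrt M)\ge0.8$.

By (L1),
$$\sqrt M\ \mathbb P_\theta(\hat\theta=\theta,\ S_n\ge\sqrt M)\le2\sum_j\mathbb P_{\theta^j}(\hat\theta=\theta).$$
Averaged over $\theta$, the right side equals the average of $2\sum_j\mathbb P_\theta(\hat\theta=\theta^j)$, which is at most 2. The average success probability is thus at most $0.2+2/\sqrt M<1/2$. ∎

We combine part (a) with a consequence of the spectral theorem and Jensen's inequality. If $Q$ is a bounded self-adjoint operator on $L^2$ of a probability measure, then
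$$\langle1,Q^n1\rangle\ge\langle1,Q1\rangle^n\qquad\text{for even }n.\tag{13}$$
We may always increase $n$, since an estimator can ignore extra data.

### 5.2 A bound valid for every sampling interval

We show that, even if the whole path is observed,
$$T\ge c\,\log\frac1\varepsilon\,\log\frac1{\varepsilon\eta}.\tag{14}$$
The principle that unvisited features cannot be recovered also underlies the lower bounds of [8].

Let $O_j\supset G_j$ be the closed disc of radius $2h$ about $z_j$. The centres are at least $2c_2/M$ apart, for a constant $c_2>0$. We claim that, for every $\theta$,
$$\mathbb P_x(X\text{ meets }O_j\text{ by time }s)\le C\,\frac{s+\log M}{\log(1/h)}\qquad\text{if }|x-z_j|\ge c_2/M.\tag{15}$$

Let $O_j'$ be the concentric disc of radius $3h$. By Lemma 3, the expected time spent in $O_j'$ up to time $s+1$ is at most $Ch^2(s+\log M)$.

On the other hand, let $r\le1$. By (5), $p_{r/2}(y,\cdot)$ has mass at least $1/2$ within distance $C\sqrt r$ of $y$. Cauchy–Schwarz gives $p_r(y,y)=\int p_{r/2}(y,\cdot)^2d\mu\ge c/r$. By (6), it follows that $p_r(y,z)\ge c/r$ whenever $r\ge Ch^2$ and $z$ is in the cell of $y$ with $|z-y|\le h$. So from any state in $O_j$, the expected time spent in $O_j'$ during the next unit of time is at least $ch^2\log(1/h)$. The strong Markov property gives (15).

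Put $s_*=c_1\log(1/h)$. Fix $c_1$ so small that the right side of (15) is at most $1/400$ at $s=s_*$.

For a step size $t'$, let $\mathcal G_i$ be generated by the path up to time $it'$. Let $\chi_{j,i}$ indicate that the path meets $O_j$ during $[(i-1)t',it']$. With the same starting point and driving noise, the processes for $\theta$ and $\theta^j$ agree until they meet $O_j$. Outside $O_j$, their initial laws differ by the factor $Z_\theta/Z_{\theta^j}\ge1/2$. So (L1) holds.

First take $t'=s_*/\ell$ and $n=\lfloor\frac1{20}\ell\log M\rfloor$. Condition (L3) follows from (15). Condition (L2) holds for large $\ell$, because paths are continuous and the discs are disjoint. Lemma 10(b) gives $T\ge cs_*\log M$.

Next take $t'=s_*$, and let $n$ be the least positive even integer with $ns_*\ge T$. Let $Q$ be the time-$s_*$ transition operator killed on meeting $O_1$. It is self-adjoint by reversibility, and $\langle1,Q1\rangle\ge1/2$ by (15). Lemma 10(a) and (13) give $\eta\ge2^{-n-2}$, and hence $T\ge s_*(c\log(1/\eta)-C)$.

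These two bounds together prove (14).

### 5.3 Bounded sampling intervals

We show that, for $t\le s_1$,
$$T\ge c\,\frac t{h\varepsilon}\log\frac1{\varepsilon\eta}.\tag{16}$$
If $t\le C_2h\varepsilon\log(1/\varepsilon)$, this follows from (14). So assume $t>C_2h\varepsilon\log(1/\varepsilon)$, with $C_2$ a large constant.

Let $\mathcal G_i$ be generated by $X_0,X_t,\dots,X_{it}$. Put $\chi_{j,i}=\chi_j(X_{(i-1)t},X_{it})$, where
$$\chi_j(x,y)=\begin{cases}1&\text{if }x\in G_j\text{ or }y\in G_j,\\ \big(1-p_t^{\theta^j}(x,y)/p_t^\theta(x,y)\big)_+&\text{otherwise.}\end{cases}$$
Condition (L1) follows from the product form of the likelihood and $Z_\theta/Z_{\theta^j}\ge1/2$.

Proposition 9 with $\alpha=1$, together with $\mu(G_j)\le Ch\varepsilon$, gives
$$\iint\chi_j\,p_t^\theta\,d\mu\,d\mu\le Ch\varepsilon.\tag{17}$$
Since $p^\theta_{lt}\le C(1+1/(lt))$, the expectation in (L3) is at most
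$$Ch\varepsilon\sum_{l=1}^{\ell-1}\Big(1+\frac1{lt}\Big)\le Ch\varepsilon\Big(\ell+\frac{1+\log\ell}t\Big).$$
Take $\ell=\lfloor c_3/(h\varepsilon)\rfloor$. Then (L3) holds if $c_3$ is small and $C_2$ is large.

If $x,y\notin G_j$ and $\chi_j(x,y)>1/2$, then $p_t^\theta\le C|(p_t^\theta)^{3/4}-(p_t^{\theta^j})^{3/4}|^{4/3}$ at $(x,y)$. By Proposition 9 with $\alpha=4/3$, a given step is of this kind for a given $j$ with probability at most $Ch\varepsilon\,h^{1/6}$.

Take $n=\lfloor\frac1{20}\ell\log M\rfloor$. The probability that this occurs at any step, for any $j$, is at most $CM(\log M)h^{1/6}$. This tends to zero because $M\le h^{-1/7}$. Moreover, the two endpoints of a step lie in at most two of the sets $G_j$. So (L2) holds, and Lemma 10(b) gives $T\ge ct(h\varepsilon)^{-1}\log M$.

Finally, let $Q$ be the operator with symmetric kernel $(1-\chi_1)p_t^\theta$. By (13) and (17), $\mathbb E_\theta Y_1(n)\ge(1-Ch\varepsilon)^n$ for every even $n$. Lemma 10(a) gives $T\ge t(h\varepsilon)^{-1}(c\log(1/\eta)-C)$. The two bounds prove (16).

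Since $h\varepsilon=\varepsilon^{1+1/\beta}$, (14) and (16) prove the lower bound of Theorem 2 for $t\le s_1$, including its last assertion.

### 5.4 Large sampling intervals

Take as base configuration two fixed concentric circles with $\lambda_1^+=\lambda_1^-=1$, and let $\Gamma$ be the inner one. This choice defines $K_0(\beta)\ge1$. Put $s_1=3K_0$. It remains to treat $t\ge s_1$.

For every $\theta$, the measure $\mu=\pi$ is now uniform on $D$. Let $Q_s^\theta$ be the operator with kernel $p_s^\theta-1$. These operators form a semigroup, and $\|Q_s^\theta\|\le e^{-cs}$ by the uniform spectral gap.

We compare $\theta=0$ with the unit vectors $e_1,\dots,e_M$. Write $t=Ns$, where $N=\lfloor t\rfloor$ and $s\in[1,2]$. The kernels at time $s$ are bounded. So Proposition 9 with $\alpha=1$ and $\mu(G_j)\le Ch\varepsilon$ give the Hilbert–Schmidt bound $\|Q_s^{e_j}-Q_s^0\|_{\rm HS}^2\le Ch\varepsilon$. Telescoping the $N$th powers,
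$$\|p_t^{e_j}-p_t^0\|_{L^2(\pi\otimes\pi)}^2\le CN^2e^{-2c(N-1)}h\varepsilon\le Ce^{-ct}h\varepsilon .$$

By Lemma 4, $p_t^0\ge1/4$. Bound the Kullback–Leibler divergence of each step by its $\chi^2$ divergence. For the $n=\lfloor T/t\rfloor$ observed steps, this gives
$$\mathsf K:=\max_j\mathrm{KL}(\mathbb P_{e_j}\,\|\,\mathbb P_0)\le Cn\,e^{-ct}h\varepsilon .$$

Under (12), Fano's inequality gives $\mathsf K\ge\frac12\log M-\log2$, and the Bretagnolle–Huber inequality gives $2\eta\ge\frac12e^{-\mathsf K}$ (see [12, Chapter 2]). Hence $\mathsf K\ge c\log\frac1{\varepsilon\eta}$, and
$$T\ge nt\ge c\,te^{ct}\,\varepsilon^{-1-1/\beta}\log\frac1{\varepsilon\eta}.$$
Together with (14), this completes the proof of Theorem 2. ∎
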